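\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\Large\bf Centralizer matrix algebras and relative traces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S_n(c,R)$ be the centralizer of a matrix $c$ in the full matrix ring $M_n(R)$. We give short, self-contained proofs of the two structure theorems of Xi and Zhang, under their original hypotheses. $(1)$ The theorem on separable Frobenius extensions, with its splitting criterion, follows from one telescoping sum. $(2)$ The theorem on cellularity, with its criterion for quasi-heredity, is proved without a multiplication table and without the representation theory of cellular algebras. The first argument also shows that $S_n(c,R)\subseteq M_n(R)$ is a separable Frobenius extension for every permutation matrix $c$ over every ring $R$, which answers a question of Xi and Zhang.
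\end{abstract}

\section{Introduction}

Let $R$ be a ring with identity and with center $Z(R)$. For a set $C$ of $n\times n$ matrices over $R$, put
$$S_n(C,R):=\{a\in M_n(R)\mid ac=ca \mbox{ for all } c\in C\}.$$
For one matrix $c$, the ring $S_n(c,R):=S_n(\{c\},R)$ is known as a \emph{principal centralizer matrix ring}. Xi and Zhang determined its structure in \cite{XZ1}, following work of Xi and Yin on centrosymmetric matrices \cite{XY}. For later developments, see \cite{XZ2,CX}.

We use the terminology of \cite{XZ1}. A \emph{Jordan block} with eigenvalue $r\in R$ has $r$ on the diagonal, $1$ on the superdiagonal and $0$ elsewhere. A \emph{Jordan-block matrix} is a direct sum of Jordan blocks, and its conjugates under $GL_n(R)$ are \emph{Jordan-similar}. If its distinct eigenvalues are $r_1,\dots,r_t$, and $\lambda_{i1}>\dots>\lambda_{is_i}$ are the distinct sizes of the blocks with eigenvalue $r_i$, then its \emph{block type}, and that of its conjugates, is $\{(\lambda_{i1},\dots,\lambda_{is_i})\mid 1\le i\le t\}$. For a subgroup $G$ of $GL_n(R)$, a \emph{$G$-free point} is an index $i$ such that $g_{ii}=0$ for all $g\in G\setminus\{I_n\}$.

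The purpose of this note is to simplify the proofs of the two main results of \cite{XZ1}. The first concerns cellular structure.

\begin{Theo}[{\cite[Theorem 1.1]{XZ1}}]\label{cell}
Let $c\in M_n(R)$ be Jordan-similar over an integral domain $R$, with block type as above.

$(1)$ The $R$-algebra $S_n(c,R)$ is cellular.

$(2)$ If $R$ is a field, then $S_n(c,R)$ is quasi-hereditary exactly when $\lambda_{i1}=s_i$ for all $i$.
\end{Theo}

The second concerns the inclusion into the full matrix ring.

\begin{Theo}[{\cite[Theorem 1.2]{XZ1}}]\label{frob}
Let $R$ be a ring, not necessarily commutative.

$(1)$ For every finite subgroup $G$ of $GL_n(R)$ having a $G$-free point, the extension $S_n(G,R)\subseteq M_n(R)$ is separable and Frobenius. It is split if $|G|$ is a unit in $R$.

$(2)$ Let $R$ be without zero-divisors, and let $c\in M_n(R)$ be Jordan-similar with eigenvalues in $Z(R)$. Then the extension $S_n(c,R)\subseteq M_n(R)$ is separable and Frobenius. It is split exactly when $c$ is similar to $\diag(r_1I_{n_1},\dots,r_tI_{n_t})$ with pairwise distinct $r_i\in Z(R)$.
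\end{Theo}

The longest argument in \cite{XZ1} is the proof of Theorem \ref{frob}(2). There a map $E:M_n(R)\to S_n(c,R)$ is defined entry by entry, and its properties are verified by several pages of calculations with a basis of the centralizer. Our observation is that this map has a closed form. If $c=rI_n+N$ with $N$ of nilpotency index $m$, then
$$E(a)=N^{m-1}a+N^{m-2}aN+\dots+aN^{m-1}.$$
This expression is visibly a bimodule map, and it commutes with $N$ by telescoping. No basis of the centralizer is needed, and both parts of Theorem \ref{frob} become instances of one short lemma. That lemma also gives the following result.

\begin{Koro}\label{cor}
The extension $S_n(c,R)\subseteq M_n(R)$ is separable and Frobenius if

$(1)$ $R$ is a field and $c$ is any matrix, or

$(2)$ $R$ is any ring and $c$ is a permutation matrix.
\end{Koro}

Part (1) is \cite[Theorem 1.1(1)]{XZ2}, where it is deduced from Theorem \ref{frob}(2) by descent from a splitting field. Our proof needs neither descent nor a normal form. Part (2) answers the second of the questions at the end of \cite{XZ1}.

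The ideas behind this proof are classical. The map $E$ is the relative trace, or Gasch\"utz--Ikeda operator, of $R[x]/(x^m)$ (see \cite{Broue}). The transfer of the Frobenius property to endomorphism rings, and between an extension and its centralizer, goes back to Kasch \cite{Kasch}, Morita \cite{Morita} and Sugano \cite{Sugano}. For groups, our argument is the averaging argument already used in \cite{XZ1}; the point is that it works equally well for Jordan blocks.

For Theorem \ref{cell} we keep the basis and involution of \cite{XZ1}. We describe the basis by its action on cyclic generators, in the spirit of the cellular bases of endomorphism algebras in \cite{AST}. The involution is then an adjoint, and the multiplication axiom says only that the centralizer preserves each $\Ker N^p$. Part (2) is obtained in \cite{XZ1} from the general theory of cellular algebras (see \cite{GL,KX}). One can also approach it through the Cartan determinants computed in \cite[Section 2.3]{CX}, and its sufficiency is, up to Morita equivalence, a case of \cite{DR}. We prove both directions from the definition, using the fact that a central nilpotent element kills every layer of a heredity chain. None of the results just cited is used in our proofs.

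Section \ref{basic} contains two elementary facts on centralizers. Theorem \ref{frob} and Corollary \ref{cor} are proved in Section \ref{secfrob}, and Theorem \ref{cell} in Section \ref{seccell}.

\section{Principal centralizer matrix algebras}\label{basic}

In this section we separate the eigenvalues and describe a basis. Maps are written on the left, and $e_{pq}$ denotes a matrix unit.

Conjugation by $u\in GL_n(R)$ is an automorphism of $M_n(R)$ carrying $S_n(c,R)$ onto $S_n(ucu^{-1},R)$. So we may replace a Jordan-similar matrix by a Jordan-block matrix
\begin{equation}\label{form}
c=\sum_{i=1}^t r_i\epsilon_i+N,\qquad N=\diag(N_1,\dots,N_t).
\end{equation}
Here the $r_i$ are distinct, $N_i\in M_{n_i}(R)$ is a Jordan-block matrix with eigenvalue $0$, and $\epsilon_i$ is the diagonal idempotent belonging to the position of $N_i$. Write $m_i:=\lambda_{i1}$, so that $\epsilon_iN^{m_i}=0$.

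\begin{Lem}\label{central}
Assume that $R$ has no zero-divisors and that all $r_i$ lie in $Z(R)$. A matrix commutes with $c$ if and only if it commutes with $N$ and all $\epsilon_i$. In particular, $S_n(c,R)\simeq\prod_i S_{n_i}(N_i,R)$.
\end{Lem}

\begin{proof}
The $Z(R)$-linear map $D(b):=bN-Nb$ satisfies $D^{2n}=0$, since $N^n=0$. If $a$ commutes with $c$, then so does $b:=\epsilon_ia\epsilon_j$, which means $D(b)=(r_i-r_j)b$. Hence $(r_i-r_j)^{2n}b=0$, and $b=0$ for $i\ne j$. Thus $a$ commutes with all $\epsilon_i$, and therefore with $N$. The converse is clear from \eqref{form}.
\end{proof}

The rest of this section is needed only in Section \ref{seccell}. Let $R$ be commutative, and let $N$ be a Jordan-block matrix with eigenvalue $0$ and block sizes $\mu_1,\dots,\mu_h$, repetitions allowed. Put
$$m:=\max_i\mu_i,\qquad M(p):=\{i\mid \mu_i\ge p\}\quad(1\le p\le m).$$
Label the standard basis of $R^n$ as $v_{i,p}$, $1\le p\le\mu_i$, so that $Nv_{i,p}=v_{i,p-1}$, where $v_{i,p}:=0$ for $p\le0$. Then $\Ker N^p$ has the basis $\{v_{i,q}\mid 1\le q\le p,\ i\in M(q)\}$. Write $v_j:=v_{j,\mu_j}$. The following description is well known.

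\begin{Lem}\label{basis}
For $1\le p\le m$ and $i,j\in M(p)$, there is a unique $C^p_{ij}\in S_n(N,R)$ with
$$C^p_{ij}v_j=v_{i,p},\qquad C^p_{ij}v_l=0\quad(l\ne j).$$
These elements form an $R$-basis of $S_n(N,R)$.
\end{Lem}

\begin{proof}
Let $x$ act as $N$. Then $S_n(N,R)=\End_{R[x]}(R^n)$ and $R^n=\bigoplus_jR[x]v_j$, where $v_j$ has annihilator $(x^{\mu_j})$. So an endomorphism amounts to an arbitrary choice of an image in $\Ker N^{\mu_j}$ for each $v_j$. Now use the above basis of this kernel.
\end{proof}

\section{Frobenius extensions}\label{secfrob}

In this section we prove Theorem \ref{frob} and Corollary \ref{cor}. For rings $B\subseteq A$ with the same identity, $C_A(B)$ denotes the centralizer of $B$ in $A$.

\begin{Def}
The extension $B\subseteq A$ is \emph{Frobenius} if ${}_BA$ is finitely generated projective and $A\simeq\Hom_B({}_BA,{}_BB)$ as $A$-$B$-bimodules. It is \emph{separable} if the multiplication $A\otimes_BA\to A$ has an $A$-bimodule section, and \emph{split} if the inclusion has a $B$-bimodule retraction.
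\end{Def}

We use the standard criterion by Frobenius systems (see \cite{Kadison}), and include its proof for completeness.

\begin{Lem}\label{system}
Let $E:A\to B$ be a $B$-bimodule map, and let $x_l,y_l\in A$ be finitely many elements with
$$\sum_lx_lE(y_la)=a=\sum_lE(ax_l)y_l\qquad(a\in A).$$
Then $B\subseteq A$ is Frobenius. It is split if and only if $E(z)=1$ for some $z\in C_A(B)$, and it is separable if $\sum_lx_ldy_l=1$ for some $d\in C_A(B)$.
\end{Lem}

\begin{proof}
The second identity provides a finite dual basis of ${}_BA$. The two identities show that the $A$-$B$-bimodule map $A\to\Hom_B({}_BA,{}_BB)$, $z\mapsto E(-\,z)$, has the inverse $\varphi\mapsto\sum_lx_l\varphi(y_l)$. Consequently $E(-\,z)$ is right $B$-linear exactly when $z\in C_A(B)$, and it is then a retraction exactly when $E(z)=1$. Finally, for $a\in A$ and $d\in C_A(B)$,
$$\sum_l ax_ld\otimes y_l=\sum_{k,l}x_kE(y_kax_l)d\otimes y_l=\sum_kx_kd\otimes y_ka$$
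in $A\otimes_BA$. If $\sum_lx_ldy_l=1$, this expression defines a bimodule section of the multiplication.
\end{proof}

All our results on extensions come from the next lemma.

\begin{Lem}\label{key}
Let $B$ be a subring of $A:=M_n(R)$, and let $\tau:A\to R$ be left $R$-linear. Let $(u_k,w_k)$ be finitely many pairs of elements of $C_A(B)$, with $\tau(u_k),\tau(w_k)\in Z(R)$, such that

{\rm (a)} $E(a):=\sum_ku_kaw_k$ lies in $B$ for every $a\in A$;

{\rm (b)} $\sum_k\tau(u_k)w_k=I_n=\sum_ku_k\tau(w_k)$.

\noindent Then $B\subseteq A$ is Frobenius. It is split if and only if $E(z)=I_n$ for some $z\in C_A(B)$, and it is separable if $\tau(d)=1$ for some $d\in C_A(B)$.
\end{Lem}

\begin{proof}
The map $E$ is a $B$-bimodule map because $u_k,w_k\in C_A(B)$. For every matrix $b$ we have $\tau(b)I_n=\sum_{j,p,q}e_{jp}\,b\,e_{qj}\tau(e_{pq})$. Abbreviate this identity as $\tau(b)I_n=\sum_lx_lby_l$. Then (b) gives
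$$\sum_lx_lE(y_la)=\sum_k\tau(u_k)aw_k=a,\qquad \sum_lE(ax_l)y_l=\sum_ku_ka\tau(w_k)=a,$$
and Lemma \ref{system} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{frob}]
(1) Let $i$ be a $G$-free point. Take $\tau(a):=a_{ii}$ and the pairs $(g,g^{-1})$, $g\in G$. The sum $E(a)=\sum_ggag^{-1}$ commutes with $G$, which is (a). Since $\tau(I_n)=1$ and $\tau(g)=0$ for $g\ne I_n$, condition (b) holds, and we may take $d=I_n$. If $|G|$ is a unit, take $z=|G|^{-1}I_n$.

(2) Let $c$ be as in \eqref{form}, and put $B:=S_n(c,R)$. By Lemma \ref{central}, $N$ and the $\epsilon_i$ lie in the center of $B$. Take the pairs $(\epsilon_iN^k,\epsilon_iN^{m_i-1-k})$ with $1\le i\le t$ and $0\le k<m_i$, so that
$$E(a)=\sum_{i=1}^t\sum_{k=0}^{m_i-1}\epsilon_iN^k\,a\,N^{m_i-1-k}\epsilon_i .$$
This matrix commutes with every $\epsilon_i$, and
$$NE(a)-E(a)N=\sum_i\epsilon_i(N^{m_i}a-aN^{m_i})\epsilon_i=0.$$
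So (a) holds. For each $i$, choose one Jordan block of size $m_i$ with eigenvalue $r_i$. Let $\tau(a)$ be the sum of the entries of $a$ at the upper right corners of these $t$ blocks. Then $\tau(\epsilon_iN^k)$ is $1$ for $k=m_i-1$ and $0$ otherwise. Hence both sums in (b) equal $\sum_i\epsilon_i=I_n$, and we may take $d=\epsilon_1N^{m_1-1}$. Thus the extension is separable and Frobenius.

If $z\in C_A(B)$, then $z$ commutes with $N$ and the $\epsilon_i$, so $NE(z)=\sum_im_i\epsilon_iN^{m_i}z=0$. Hence $E(z)=I_n$ forces $N=0$. Conversely, if $c$ is similar to a diagonal matrix as in the statement, we can choose \eqref{form} with $N=0$, and then $E(I_n)=I_n$.
\end{proof}

The corollary is obtained by replacing $x^m$ with another monic polynomial.

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Suppose that we have a monic $f=\sum_{k=0}^m\alpha_kx^k\in Z(R)[x]$ of degree $m\ge1$ and a left $R$-linear map $\tau:M_n(R)\to R$ such that
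$$f(c)=0,\qquad \tau(c^{m-1})=1,\qquad \tau(c^i)=0\quad(0\le i<m-1).$$
Apply Lemma \ref{key} to the pairs $(\alpha_{i+j+1}c^i,c^j)$ with $i,j\ge0$ and $i+j<m$. Telescoping gives $cE(a)-E(a)c=f(c)a-af(c)=0$. Each sum in (b) reduces to the single term $\alpha_mI_n=I_n$, and we may take $d=c^{m-1}$. It remains to find $f$ and $\tau$.

(1) Let $f$ be the minimal polynomial of $c$. Then $\tau$ exists because $I_n,c,\dots,c^{m-1}$ are linearly independent.

(2) It suffices to find $f$ and $\tau$ over $\mathbb Z$ and to read their coefficients in $R$. Let $\ell_1,\dots,\ell_h$ be the cycle lengths of the permutation. Over any field, the minimal polynomial of $c$ is the least common multiple of the $x^{\ell_i}-1$. Since $\gcd(x^p-1,x^q-1)=x^{\gcd(p,q)}-1$, inclusion--exclusion on the multiplicities of irreducible factors shows that its degree is
$$m=\sum_{\emptyset\ne T\subseteq\{1,\dots,h\}}(-1)^{|T|-1}\gcd(\ell_i\mid i\in T),$$
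whatever the field. So $I_n,c,\dots,c^{m-1}$ are linearly independent modulo every prime. By the Smith normal form they are part of a $\mathbb Z$-basis of $M_n(\mathbb Z)$, which gives $\tau$. For $f$ take the minimal polynomial over $\mathbb Q$, which lies in $\mathbb Z[x]$ by Gauss's lemma.
\end{proof}

\section{Cellular algebras}\label{seccell}

In this section we prove Theorem \ref{cell}. The ring $R$ is now commutative.

\begin{Def}[\cite{GL}]
An $R$-algebra $A$ is \emph{cellular} if there are a finite poset $P$ and finite sets $M(p)$, $p\in P$, such that:

{\rm (C1)} $A$ has an $R$-basis $\{C^p_{ij}\mid p\in P,\ i,j\in M(p)\}$.

{\rm (C2)} The $R$-linear map $C^p_{ij}\mapsto C^p_{ji}$ is an anti-automorphism of $A$.

{\rm (C3)} For $a\in A$, we have $aC^p_{ij}\equiv\sum_{u\in M(p)}r_a(u,i)C^p_{uj}$ modulo the span of the basis elements with upper index less than $p$, where $r_a(u,i)\in R$ is independent of $j$.
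\end{Def}

\begin{proof}[\bf Proof of Theorem \ref{cell}(1)]
A finite product of cellular algebras is cellular: take the disjoint unions of the posets and of the bases. By Lemma \ref{central}, we may therefore assume $c=N$. Lemma \ref{basis} gives (C1), with $P=\{1<\dots<m\}$.

For (C2), define a symmetric bilinear form on $R^n$ by $\langle v_{i,p},v_{j,q}\rangle=1$ if $i=j$ and $p+q=\mu_i+1$, and $0$ otherwise. Its Gram matrix is a permutation matrix, so taking adjoints is an anti-automorphism of $M_n(R)$. Since $C^p_{ij}v_{j,q}=v_{i,p+q-\mu_j}$, both
$$\langle C^p_{ij}v_{j,q},\,v_{i,q'}\rangle\quad\mbox{and}\quad\langle v_{j,q},\,C^p_{ji}v_{i,q'}\rangle$$
equal $1$ if $p+q+q'=\mu_i+\mu_j+1$, and $0$ otherwise. On all other pairs of basis vectors both expressions vanish. Thus the adjoint of $C^p_{ij}$ is $C^p_{ji}$.

For (C3), let $a\in S_n(N,R)$. As $a$ preserves $\Ker N^p$, we can write $av_{i,p}=\sum_{q\le p}\sum_{u\in M(q)}r_{u,q}v_{u,q}$. Then, for every $j\in M(p)$,
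$$aC^p_{ij}=\sum_{q\le p}\sum_{u\in M(q)}r_{u,q}C^q_{uj},$$
because the two sides agree on all generators $v_l$. The coefficients do not involve $j$.
\end{proof}

Now let $A$ be a finite-dimensional algebra over a field. A \emph{heredity ideal} is an ideal $AeA$, with $e$ idempotent and $e\rad(A)e=0$, which is projective as a left module. The algebra is \emph{quasi-hereditary} \cite{CPS} if it has a \emph{heredity chain}, that is, a chain of ideals $0=J_0\subsetneq\dots\subsetneq J_\ell=A$ with each $J_p/J_{p-1}$ a heredity ideal of $A/J_{p-1}$.

\begin{Lem}\label{nil}
If $A$ is quasi-hereditary and has at most $s$ simple modules up to isomorphism, then $z^s=0$ for every central nilpotent element $z$ of $A$.
\end{Lem}

\begin{proof}
We have $z\in\rad(A)$. If $AeA$ is a heredity ideal, then $ze=eze=0$, so $zAeA=0$. Applied to the quotients along a heredity chain, this gives $zJ_p\subseteq J_{p-1}$, whence $z^\ell=0$. A nonzero idempotent acts nontrivially on some simple module, so $A/J_p$ has fewer simple modules than $A/J_{p-1}$. Thus $\ell\le s$.
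\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{cell}(2)]
A finite product is quasi-hereditary if and only if each factor is: heredity chains of the factors can be concatenated, and a heredity chain of the product projects to one of each factor after deleting repetitions. So we may again assume $c=N$. Put $\Lambda:=S_n(N,R)$, and let $s$ be the number of distinct block sizes. Clearly $s\le m$, and we must show that $\Lambda$ is quasi-hereditary exactly when $s=m$.

The projections $f_j:=C^{\mu_j}_{jj}$ onto the summands $R[x]v_j$ are orthogonal idempotents with sum $1$. They are primitive, since $f_j\Lambda f_j\simeq R[x]/(x^{\mu_j})$ is local, and $\Lambda f_i\simeq\Lambda f_j$ if $\mu_i=\mu_j$. So $\Lambda$ has at most $s$ simple modules. If $\Lambda$ is quasi-hereditary, Lemma \ref{nil} gives $N^s=0$, that is, $m\le s$.

Conversely, let $s=m$. Let $J_p$ be the span of the basis elements with upper index at most $p$; it is an ideal by (C2) and (C3). Given $1\le p\le m$, there is a $j$ with $\mu_j=p$. Let $e$ be the image of $f_j=C^p_{jj}$ in $\bar\Lambda:=\Lambda/J_{p-1}$. The module $\Lambda f_j$ is spanned by the $C^q_{ij}$ with $q\le p$ and $i\in M(q)$. Hence the classes of the $C^p_{ij}$, $i\in M(p)$, form a basis of $\bar\Lambda e$, and $e\bar\Lambda e=Re$. In particular, $e\rad(\bar\Lambda)e=0$. For $i,l\in M(p)$ we have $C^p_{jl}v_l=v_j$, and so $C^p_{ij}C^p_{jl}=C^p_{il}$. Therefore
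$$J_p/J_{p-1}=\bigoplus_{l\in M(p)}\bar\Lambda e\,C^p_{jl}=\bar\Lambda e\bar\Lambda,$$
and right multiplication by $C^p_{jl}$ maps $\bar\Lambda e$ isomorphically onto the $l$-th summand. Thus $J_p/J_{p-1}$ is a projective $\bar\Lambda$-module, and the $J_p$ form a heredity chain.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AST} H. H. Andersen, C. Stroppel and D. Tubbenhauer, Cellular structures using $U_q$-tilting modules, \emph{Pacific J. Math.} \textbf{292} (2018) 21--59.

\bibitem{Broue} M. Brou\'e, Higman's criterion revisited, \emph{Michigan Math. J.} \textbf{58} (2009) 125--179.

\bibitem{CX} Z. X. Chen and C. C. Xi, Singular equivalences and homological conjectures, arXiv:2603.20643.

\bibitem{CPS} E. Cline, B. Parshall and L. Scott, Finite dimensional algebras and highest weight categories, \emph{J. Reine Angew. Math.} \textbf{391} (1988) 85--99.

\bibitem{DR} V. Dlab and C. M. Ringel, Every semiprimary ring is the endomorphism ring of a projective module over a quasi-hereditary ring, \emph{Proc. Amer. Math. Soc.} \textbf{107} (1989) 1--5.

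\bibitem{GL} J. J. Graham and G. I. Lehrer, Cellular algebras, \emph{Invent. Math.} \textbf{123} (1996) 1--34.

\bibitem{Kadison} L. Kadison, \emph{New examples of Frobenius extensions}, University Lecture Series 14, Amer. Math. Soc., Providence, RI, 1999.

\bibitem{Kasch} F. Kasch, Projektive Frobenius-Erweiterungen, \emph{Sitzungsber. Heidelberger Akad. Wiss. Math.-Natur. Kl.} (1960/61) 87--109.

\bibitem{KX} S. K\"onig and C. C. Xi, When is a cellular algebra quasi-hereditary? \emph{Math. Ann.} \textbf{315} (1999) 281--293.

\bibitem{Morita} K. Morita, The endomorphism ring theorem for Frobenius extensions, \emph{Math. Z.} \textbf{102} (1967) 385--404.

\bibitem{Sugano} K. Sugano, Separable extensions and Frobenius extensions, \emph{Osaka J. Math.} \textbf{7} (1970) 291--299.

\bibitem{XY} C. C. Xi and S. J. Yin, Cellularity of centrosymmetric matrix algebras and Frobenius extensions, arXiv:1910.06485.

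\bibitem{XZ1} C. C. Xi and J. B. Zhang, Structure of centralizer algebras, \emph{Linear Algebra Appl.} \textbf{622} (2021) 215--249.

\bibitem{XZ2} C. C. Xi and J. B. Zhang, Centralizer matrix algebras and symmetric polynomials of partitions, \emph{J. Algebra} \textbf{609} (2022) 688--717; arXiv:2103.15026.

\end{thebibliography}
}

\end{document}
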